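\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\bc{{\mathbf c}}
\def\Id{\mathrm{Id}}
\def\pQ{\partial Q}
\def\la{\langle}
\def\ra{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{Exact asymptotics of correlations in dispersing billiards with flat points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the dispersing billiards of Chernov and Zhang, in which a periodic
orbit joins two flat points of order $\beta>2$. For all piecewise H\"older
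observables we find the leading term of the correlations of the collision
map. It is $n^{-a}$, $a=(\beta+2)/(\beta-2)$, times an explicit constant,
times the correlation of the centered observables along the periodic orbit.
The remainder is smaller by a power of $n$, and its exponent cannot be
improved. We prove the corresponding formula for the billiard flow and all
H\"older observables, including position and velocity.
\end{abstract}

\centerline{AMS classification numbers: 37D50, 37A25}

\centerline{Keywords: Decay of correlations, flat points, billiard flows}

\section{Introduction}
\label{secI}

In a planar billiard a point travels along straight lines in a domain $Q$ and
is reflected elastically at $\pQ$. Observing it at all times gives the
billiard flow, and observing it only at reflections gives the collision map.
When the walls are convex inward, with positive curvature and without cusps,
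the collision map is mixing \cite{Si70} and its correlations decay
exponentially \cite{Y98,C99,DT}. For smooth scatterers and finite horizon, the
correlations of the flow obey a stretched exponential bound \cite{C07}, and in
fact an exponential one \cite{BDL}.

Chernov and Zhang \cite{CZ} introduced tables in which two of the walls are
\beq \label{walls}
   y=\pm(1+|x|^\beta),\qquad \beta>2 .
\eeq
The curvature vanishes at $(0,\pm1)$, and trajectories can linger near the
periodic orbit that joins these two points. They bounded the correlations of
the collision map by
$$
   {\rm const}\cdot (\ln n)^{a+1}n^{-a},\qquad a=\frac{\beta+2}{\beta-2}.
$$
Bruin, Melbourne and Terhesiu \cite{BMT} obtained a lower bound of order
$n^{-a}/\ln n$ for observables with nonzero means that vanish near the flat
points. B\'alint and Kom\'alovics \cite{BK} then removed the logarithms. They
proved the upper bound $\cO(n^{-a})$ in general, and their results on the
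exact order again concern observables supported away from the flat points.
Their method compares return times up to constant factors, so it does not give
the coefficient of $n^{-a}$.

For slowly mixing flows, polynomial upper bounds were developed in
\cite{Me,BBM}, and Bonnafoux \cite{Bo} applied that theory to tables of
Chernov and Zhang. The theory requires an observable to be differentiable many
times along the flow, which excludes the position and the velocity of the
particle.

We determine the leading term of the correlations, with its constant, for both
the map and the flow. No condition is placed on the supports or the means of
the observables, and none on their smoothness along the flow. The coefficient
of the leading term is periodic in time. For example, the velocity
autocorrelation function is asymptotically $t^{-a}$ times a triangular wave.

The proof shows that only trajectories that stay near the periodic orbit
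during the whole time interval contribute to the leading term. We count them
by comparing the billiard with the equation $\ddot x=\beta|x|^{\beta-2}x$.
(Comparison with a vector field near a neutral saddle is also used in
\cite{BT}.) For the other trajectories we use the renewal method of Sarig and
Gou\"ezel \cite{Sa,G,BMT}, in the form of Pollicott's formula \cite{P}, and
the fact that two long excursions seldom occur close together, an idea taken
from \cite{CZ08,BK}. For the flow we also need a bound of Dolgopyat's type
\cite{D}. As in \cite{L,C07,BDL,BBM}, it comes from the contact structure. We
derive it from the Riemann--Lebesgue lemma, and it is strong enough to handle
observables that are merely H\"older continuous.

\section{Statement of results}
\label{secSR}

We consider both kinds of tables treated in \cite{CZ}. A table of the first
kind is a compact connected domain $Q$ bounded by arcs of the two curves
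(\ref{walls}) and by finitely many $C^3$ arcs that are convex inward with
nonvanishing curvature. There are no cusps. In a table of the second kind, the
lower curve in (\ref{walls}) is replaced by the $x$ axis. In both cases a
segment of the $y$ axis, which meets $\pQ$ only at its ends, is a periodic
trajectory. Its length is $\ell=2$ for the first kind and $\ell=1$ for the
second.

The collision map $\cF$ acts on $\cM=\pQ\times[-\pi/2,\pi/2]$. The coordinates
are the arc length $r$ and the angle of reflection $\varphi$, where
$\sin\varphi$ is the component of the velocity in the direction of increasing
$r$. The unit speed flow $\Phi^t$ acts on $Q\times S^1$. The invariant
\emph{probability} measures are
$$
   d\mu=\frac{\cos\varphi\,dr\,d\varphi}{2|\pQ|}
$$
on $\cM$ and the normalized volume $\nu$ on $Q\times S^1$. Here $|\pQ|$ is the
perimeter, and $|Q|$ will denote the area. Let $P_1$ and $P_2=\cF P_1$ be the
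two points of the periodic orbit in $\cM$.

Let $0<\eta\le1$. A bounded function on $\cM$ is \emph{piecewise
$\eta$-H\"older} if, for some $k_0$, it is uniformly $\eta$-H\"older on the
components of the complement of the singularity sets of $\cF^{k_0}$ and
$\cF^{-k_0}$. Such a function is H\"older near $P_1$ and $P_2$. For the flow
we use $\eta$-H\"older functions on $Q\times S^1$. Their values before and
after a reflection need not agree.

Write $\tilde f$ for $f$ minus its mean. The correlations are
$$
   \cC_n(f,g,\cF,\mu)=\int(\tilde f\circ\cF^n)\,\tilde g\,d\mu,\qquad
   \cC_t(f,g,\Phi,\nu)=\int(\tilde f\circ\Phi^t)\,\tilde g\,d\nu .
$$
Put $p=2/(\beta-2)$, so that $a=2p+1$. With $\mathrm B$ denoting Euler's beta
function, put
\beq \label{kappa}
   \kappa_\beta=\frac2a
   \biggl[\frac{\sqrt2}{\beta}\,
   \mathrm B\Bigl(\frac1\beta,\frac12-\frac1\beta\Bigr)\biggr]^{a+1}
   \Bigl(1+\sin^{a+1}\frac\pi\beta\Bigr).
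\eeq

\begin{theorem} \label{TmMap}
Let $f,g$ be piecewise $\eta$-H\"older functions on $\cM$. For every $q<a+1$,
as $n\to\infty$,
$$
   \cC_n(f,g,\cF,\mu)=\frac{\kappa_\beta}{2|\pQ|\,(\ell n)^{a}}
   \sum_{i=1}^2\tilde f(\cF^nP_i)\,\tilde g(P_i)
   +\cO\bigl(n^{-a-p\eta}+n^{-q}\bigr).
$$
\end{theorem}

\begin{theorem} \label{TmFlow}
Let $f,g$ be $\eta$-H\"older functions on $Q\times S^1$. For every $q<a+1$, as
$t\to\infty$,
$$
   \cC_t(f,g,\Phi,\nu)=\frac{\kappa_\beta}{2\pi|Q|\,t^{a}}
   \int_0^{2\ell}\!\tilde f(\Phi^{u+t}P_1)\,\tilde g(\Phi^uP_1)\,du
   +\cO\bigl(t^{-a-p\eta}+t^{-q}\bigr).
$$
\end{theorem}

Thus the autocorrelations of a real function $f$ on $\cM$ are $o(n^{-a})$ if
and only if $f(P_1)=f(P_2)=\int f\,d\mu$. If $f$ and $g$ vanish at $P_1$ and
$P_2$, then
$$
   \lim_{n\to\infty}n^a\,\cC_n(f,g,\cF,\mu)
   =\frac{\kappa_\beta}{\ell^a|\pQ|}\int f\,d\mu\int g\,d\mu .
$$
Theorem~\ref{TmFlow}, applied to the components of the velocity $\mathbf v$,
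gives
$$
   \int\mathbf v(t)\cdot\mathbf v(0)\,d\nu=
   \frac{\kappa_\beta}{\pi|Q|}\,
   \frac{\ell-2\,{\rm dist}(t,2\ell\IZ)}{t^a}
   +\cO\bigl(t^{-a-p}+t^{-q}\bigr).
$$

\noindent{\em Remark}. The exponent $a+\min\{p\eta,1\}$ of the remainder in
Theorem~\ref{TmMap} cannot be increased, as we show at the end of
Section~\ref{secTrap}. We do not decide whether the endpoint $q=a+1$ is
admissible when $p\eta>1$.

\section{Proof of the main Theorems}
\label{secPMT}

Since $a>1$, we may assume that $2<q<a+1$ and that $q$ is not an integer. The
constants $C,c>0$ and $\theta\in(0,1)$ may depend on $Q,q,f,g$ and may change
from line to line.

Fix a small $\varepsilon>0$. The \emph{window} consists of the two arcs
$|x|<\varepsilon$ of $\pQ$ around the ends of the periodic trajectory. Let
$M\subset\cM$ be the set of collisions outside the window, $N$ the first
return time to $M$, and $F=\cF^N\colon M\to M$.

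We use three known facts about these tables. The first is the existence of a
Young horseshoe for $F$ with exponential tails \cite[Section~3]{CZ}, which
rests on \cite{Y98,C99,CZ05}; see also condition (C1) in \cite{BK}. We state
it in symbolic form. For a countable alphabet $\cA$, let $S$ be the shift on
$\Sigma=\cA^{\IZ}$. Write $\omega=(\alpha,\xi)$, where
$\alpha=(\omega_i)_{i<0}$ is the \emph{past} and $\xi=(\omega_i)_{i\ge0}$ the
\emph{future}. Write $\omega\sim_k\omega'$ if $\omega_i=\omega_i'$ for
$|i|\le k$. Let $s(\xi,\xi')$ be the length of the longest common initial word
of two futures.

\medskip\noindent{\bf (F1)} There are an $S$-invariant probability $m$ on such
a space $\Sigma$, a map $\pi\colon\Sigma\to M$ and an integer-valued function
$\sigma\ge1$ with $\pi\circ S=F^{\sigma}\circ\pi$. Both $\sigma$ and
$\hat N=\sum_{j<\sigma}N\circ F^j\circ\pi$ depend only on $\omega_0$, and the
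following hold.
\begin{itemize}
\item[(a)] $m(\sigma>n)\le C\theta^n$, and $\mu|_M$ is a constant multiple of
$\sum_{j\ge0}(F^j\pi)_*(m|_{\{\sigma>j\}})$.
\item[(b)] The conditional probability $J(\xi)$ of $\xi_0$ given
$\xi_1,\xi_2,\dots$ is positive, and
$|\ln J(\xi)-\ln J(\xi')|\le C\theta^{s(\xi,\xi')}$ when $\xi_0=\xi_0'$.
\item[(c)] $\pi(\alpha,\xi)$ is the intersection point of a homogeneous
unstable manifold $W^u_\alpha$ and a homogeneous stable manifold $W^s_\xi$.
These are increasing and decreasing curves, respectively, and two curves of
the same family are equal or disjoint. The conditional distribution of
$\pi(\alpha,\xi)$ given $\alpha$ is at most $C$ times the length measure on
$W^u_\alpha$.
\item[(d)] If $\omega,\omega'$ have a common past or a common future, let
$\gamma(\omega,\omega')$ be the arc of $W^u_\alpha$ or $W^s_\xi$ from
$\pi\omega$ to $\pi\omega'$. If also $\omega\sim_k\omega'$ with $k\ge0$, then
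the maps $\cF^j$, $0\le j\le\hat N(\omega)$, carry this arc smoothly onto arcs
of length at most $C\theta^k$. The last of them is $\gamma(S\omega,S\omega')$.
\end{itemize}

\noindent{\bf (F2)} Let $W\subset M$ be a homogeneous unstable manifold and
$j\ge1$. Let $W_i$ be the maximal subarcs that $F^j$ maps smoothly onto
homogeneous unstable manifolds, and $\Lambda_i$ the least expansion of $F^j$
on $W_i$. Then $\sum_i\Lambda_i^{-1}\le C$, uniformly in $W$ and $j$. For
$j=1$, the terms with $W_i\subset\{N\ge n\}$ add up to at most $Cn^{-a-1}$.

\medskip\noindent{\bf (F3)} The map $\cF$ is mixing, and
$\mu(X\in M\colon N>n)\le Cn^{-a-1}$. The number of collisions in a time
interval of unit length is bounded.

\medskip The first bound in (F2) is the growth lemma. It follows from the
expansion estimate of \cite[Section~3]{CZ} and bounded distortion; see
\cite[Section~5.9]{CM}, and \cite{DT} for the treatment of corners. The second
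bound follows from \cite[Proposition~2]{CZ}: for large $n$ the set $\{N=n\}$
meets $W$ in a bounded number of arcs, each expanded at least $cn^{a+2}$
times. For (F3) see \cite{CZ,CM}; its last assertion holds because there are
no cusps.

We treat the map and the flow together. Let $(T^t,\IP)$ stand for
$(\cF^t,\mu)$ or $(\Phi^t,\nu)$. For the map, all time variables are integers
and integrals over time are sums. We assume from now on that $f$ and $g$ have
zero mean. Let $\cN_t$ be the number of collisions in $M$ during the time
interval $(0,t]$.

\begin{proposition} \label{PrTrap}
The formulas of Theorems~\ref{TmMap} and~\ref{TmFlow} hold with the
correlation replaced by $\int_{\{\cN_t=0\}}(f\circ T^t)\,g\,d\IP$.
\end{proposition}

\begin{proposition} \label{PrFew}
For all $L,t\ge1$ we have $\IP(1\le\cN_t\le L)\le CL^{q+2}t^{-q}$.
\end{proposition}

To state the third proposition, let $h(\omega)$ be the time of travel from
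$\pi\omega$ to $\pi S\omega$. Thus $h=\hat N$ for the map, and
$h=\sum_{j<\hat N}\tau\circ\cF^j\circ\pi$ for the flow, where $\tau$ is the
free path. Put $h_j=\sum_{i<j}h\circ S^i$ and $\bar h=\int h\,dm$. We have
\beq \label{moment}
   \int h^q\,dm\le C\int\hat N^q\,dm\le
   C\int\sum_{j<\sigma}\sigma^{q-1}(N\circ F^j\circ\pi)^q\,dm<\infty .
\eeq
The last step is H\"older's inequality on $\{(\omega,j)\colon j<\sigma\}$.
Indeed, by (a) and (F3), on this space $\sigma$ has all moments and
$N\circ F^j\circ\pi$ has all moments of order less than $a+1$.

By (a), the map $(\omega,u)\mapsto T^u\pi\omega$ carries the probability
$\bar h^{-1}dm\,du$ on $\Omega=\{(\omega,u)\colon0\le u<h(\omega)\}$ to $\IP$.
Put $f(\omega,u)=f(T^u\pi\omega)$ on $\Omega$ and $f(\omega,u)=0$ for other
$u$, and do the same for $g$. Sorting trajectories by the number $j$ of their
returns to the base of $\Omega$, we write the correlation as
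$\cC_t=\bar h^{-1}\sum_{j\ge0}I_j(t)$, where
\beq \label{Ij}
   I_j(t)=\iint g(\omega,u)\,f\bigl(S^j\omega,u+t-h_j(\omega)\bigr)\,du\,dm .
\eeq

\begin{proposition} \label{PrMany}
If the constant $k_1$ is large enough and $k=\lceil k_1\ln t\rceil$, then
$$
   \Bigl|\sum_{j>2k}I_j(t)\Bigr|\le C(\ln t)^{3q+2}\,t^{-q}\qquad(t\ge2).
$$
\end{proposition}

The propositions are proved in the next three sections. We now derive the
theorems from them.

The sum $\bar h^{-1}\sum_{j\le2k}I_j(t)$ is the integral of $(f\circ T^t)g$
over the set $\Omega'\subset\Omega$ of points that return to the base at most
$2k$ times during $(0,t]$. This set contains the lift of $\{\cN_t=0\}$. By the
Cauchy--Schwarz inequality, the part of $\Omega$ where
$\max_{0\le i\le2k}\sigma\circ S^i>\ln^2t$ has measure at most
$C\|h\|_{L^2}(k\theta^{\ln^2t})^{1/2}=\cO(t^{-q})$. On the rest of $\Omega'$
we have $\cN_t\le(2k+1)\ln^2t$. Propositions~\ref{PrFew} and~\ref{PrMany}
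therefore give
\beq \label{local}
   \cC_t=\int_{\{\cN_t=0\}}(f\circ T^t)\,g\,d\IP+\cO(t^{-q}),
\eeq
where the logarithms are absorbed by applying them with a slightly larger $q$.
Both theorems follow from (\ref{local}) and Proposition~\ref{PrTrap}. \qed

\section{Proof of Proposition~\ref{PrTrap}}
\label{secTrap}

We record a trajectory near the periodic orbit whenever it meets the $x$ axis.
The record is $z=(x,w)$, where $w=\sin\vartheta$ is the horizontal component
of the velocity. The measure $\cos\varphi\,dr\,d\varphi$ corresponds to the
area $dx\,dw$. Put $V(x)=|x|^\beta$. For both kinds of tables, the next record
$Gz=(x',\sin\vartheta')$ is determined by
\beq \label{G}
\begin{split}
   x_*&=x+(1+V(x_*))\tan\vartheta,\\
   \vartheta'&=\vartheta+2\arctan V'(x_*),\\
   x'&=x_*+(1+V(x_*))\tan\vartheta',
\end{split}
\eeq
where $x_*$ is the abscissa of the collision with the curved wall.

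We compare $G$ with the time-two map of the flow $\Psi^t$ of
$$
   \dot x=w,\qquad\dot w=V'(x).
$$
The involution $(x,w)\mapsto(x,-w)$ reverses time for both $G$ and $\Psi^t$.
Let $(-\Theta_-(z),\Theta_+(z))$ be the maximal interval of existence of the
solution starting at $z$, and put $\Theta=\min\{\Theta_-,\Theta_+\}$. If
$x(t)$ is a solution, then so is $\lambda^px(\lambda t)$. Hence
\beq \label{scale}
   \Theta(D_\lambda z)=\Theta(z)/\lambda,\qquad
   D_\lambda(x,w)=(\lambda^px,\lambda^{p+1}w),\quad\lambda>0.
\eeq

\begin{lemma} \label{LmArea}
The function $\Theta$ is finite and locally Lipschitz on
$\IR^2\setminus\{0\}$. The set $\{\Theta>t/2\}$ has area $\kappa_\beta t^{-a}$.
\end{lemma}

\proof The energy $E=w^2/2-V(x)$ is conserved. A solution either tends to the
origin on the level $E=0$ or enters the region $xw>0$. In that region
$$
   \Theta_+(z)=\int_{|x|}^\infty\bigl(w^2+2u^\beta-2|x|^\beta\bigr)^{-1/2}\,du
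$$
is finite and $C^1$. Since $\Psi^t$ is $C^1$, the function $\Theta_+$ is $C^1$
on the open set where it is finite. It is lower semicontinuous everywhere. The
same holds for $\Theta_-$, and the two are simultaneously infinite only at the
origin. This proves the first claim.

Each level $E\ne0$ consists of two orbits. By scaling, their lifetime
$\Theta_-+\Theta_+$ is $L_\pm|E|^{-1/(a+1)}$, according to the sign of $E$,
where
\begin{align*}
   L_+&=\sqrt2\int_0^\infty\frac{du}{\sqrt{u^\beta+1}}
   =\frac{\sqrt2}\beta\,\mathrm B\Bigl(\frac1\beta,\frac12-\frac1\beta\Bigr),\\
   L_-&=\sqrt2\int_1^\infty\frac{du}{\sqrt{u^\beta-1}}
   =\frac{\sqrt2}\beta\,\mathrm B\Bigl(\frac12,\frac12-\frac1\beta\Bigr)
   =L_+\sin\frac\pi\beta .
\end{align*}
The area element is the product of $dE$ and the time element along orbits. So
the area of $\{\Theta>t/2\}$ is
$$
   2\sum_\pm\int_0^\infty\max\bigl\{L_\pm E^{-1/(a+1)}-t,0\bigr\}\,dE
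   =\frac2a\bigl(L_+^{a+1}+L_-^{a+1}\bigr)t^{-a},
$$
which agrees with (\ref{kappa}). \qed\medskip

By the lemma and (\ref{scale}), $\{\Theta=1\}$ is a compact subset of
$\IR^2\setminus\{0\}$. Consequently $\Theta(z)\to\infty$ as $z\to0$, and
\beq \label{size}
   |x|\le C\,\Theta(z)^{-p},\qquad|w|\le C\,\Theta(z)^{-p-1}.
\eeq

\begin{lemma} \label{LmStep}
There is $\Theta_0\ge1$ such that for every integer $d\ge0$:
\begin{itemize}
\item[\rm(i)] If $\Theta(G^jz)\ge\Theta_0$ for $|j|\le d$, then
$\Theta(z)\ge\max\{d+1,\,2d-C\ln(d+2)\}$.
\item[\rm(ii)] If $\Theta_1\ge\Theta_0$ and
$\Theta(z)\ge\Theta_1+2d+C\ln(d+2)$, then $\Theta(G^jz)\ge\Theta_1$ for
$|j|\le d$.
\end{itemize}
\end{lemma}

\proof Let $z\ne0$, and let $\lambda=\Theta(z)$ be large. Note that
$p(\beta-2)=2$. By (\ref{G}), (\ref{size}) and the mean value theorem for
$V'$, both $Gz$ and $\Psi^2z$ have the form
$$
   \bigl(x+2w+\cO(\lambda^{-p-2}),\ w+2V'(x)+\cO(\lambda^{-p-3})\bigr).
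$$
Thus $D_\lambda Gz$ and $D_\lambda\Psi^2z$ are within $\cO(\lambda^{-2})$ of
each other and within $\cO(\lambda^{-1})$ of $\{\Theta=1\}$. The Lipschitz
property and (\ref{scale}) give $\Theta(Gz)=\Theta(\Psi^2z)+\cO(1/\lambda)$.
Using time reversal as well, we get
\beq \label{step}
   \Theta(G^{\pm1}z)=\min\{\Theta_\pm(z)-2,\ \Theta_\mp(z)+2\}
   +\cO\bigl(1/\Theta(z)\bigr).
\eeq
Choose $\Theta_0$ so that this holds, with an error less than $1$, whenever
$\Theta(z)\ge\Theta_0-3$.

For (i), suppose that $\Theta(z)=\Theta_+(z)$; the other case is symmetric.
Then $\Theta(Gz)=\Theta(z)-2+\cO(1/\Theta(z))<\Theta(z)-1$. Moreover
$\Theta(Gz)=\Theta_+(Gz)$, since otherwise (\ref{step}) for $G^{-1}$ at $Gz$
would give $\Theta(z)<\Theta(Gz)$. So the argument can be repeated $d$ times.
It shows that $\Theta(G^jz)\ge d-j+1$ for $0\le j\le d$, and hence that the
errors add up to $\cO(\ln(d+2))$.

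For (ii), put $t_i=\Theta_1+2i+C\sum_{1\le j\le i}1/j$. By (\ref{step}),
$\Theta(z)\ge t_i$ implies $\Theta(G^{\pm1}z)\ge t_{i-1}$ for $i\ge1$, and the
claim follows by induction. \qed\medskip

Let $\cT_n=\{X\colon\cF^jX\notin M\text{ for }0\le j\le n\}$, and let
$\cT_n^i$ be the part of $\cT_n$ on the same wall as $P_i$.

\begin{lemma} \label{LmTn}
For $i=1,2$,
$$
   \mu(\cT_n^i)=\frac{\kappa_\beta}{2|\pQ|\,(\ell n)^a}
   \Bigl(1+\cO\Bigl(\frac{\ln n}n\Bigr)\Bigr).
$$
\end{lemma}

\proof The trajectory from $X\in\cT_n^i$ to $\cF^nX$ alternates between the
two walls and produces $\ell n/2+\cO(1)$ records. They are all
$\cO(\varepsilon)$, so they satisfy $\Theta\ge\Theta_0$. Conversely, by
(\ref{size}) there is $\Theta_1$ such that the collisions adjacent to a record
with $\Theta\ge\Theta_1$ lie in the window. The map that sends $X$ to its
middle record is injective and carries $2|\pQ|\mu$ to the area. By
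Lemma~\ref{LmStep} with $d=\ell n/4+\cO(1)$, its image lies between the two
sets $\{\Theta>\ell n/2\pm C\ln n\}$. Now apply Lemma~\ref{LmArea}.
\qed\medskip

Next we show that most points of $\cT_n$ are very close to the periodic orbit.
By invariance of $\mu$ and (F3),
\beq \label{diff}
   \mu(\cT_n)-\mu(\cT_{n+1})=\mu(X\in M\colon N>n+1)\le Cn^{-a-1}.
\eeq
For $X\in\cT_n$ let $d(X)$ be the largest $d$ with $\cF^{-d}X\in\cT_{n+2d}$.
By (\ref{diff}), the set $\{d(X)=d\}$ has measure at most $C(n+d)^{-a-1}$.
Summing over $d$ gives
\beq \label{depth}
   \int_{\cT_n}(1+d(X))^{-p\eta}\,d\mu
   \le C\bigl(n^{-a-p\eta}+n^{-a-1}\ln n\bigr).
\eeq
Let $X\in\cT_n^i$, $d=d(X)$ and $0\le j<n$. By Lemma~\ref{LmStep}(i), the
record on the link from $\cF^jX$ to $\cF^{j+1}X$ has
$\Theta\ge c(1+d+\min\{j,n-j\})$. By (\ref{size}), this link is within
$C(1+d)^{-p}$ of the corresponding link of the trajectory of $P_i$, in both
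position and direction. Its length is $\ell+\cO(\Theta^{-a-1})$, because
$p\beta=2p+2=a+1$. Adding up the lengths, we see that
\beq \label{times}
   \text{the $j$th collision occurs at time }
   \ell j+\cO\bigl((1+d)^{-a}\bigr),\qquad0\le j\le n.
\eeq

For the map, the set $\{\cN_n=0\}=\cF^{-1}\cT_{n-1}$ contains $\cT_n$, and the
difference has measure $\cO(n^{-a-1})$. On $\cT_n^i$ we have
$$
   f(\cF^nX)\,g(X)=f(\cF^nP_i)\,g(P_i)+\cO\bigl((1+d(X))^{-p\eta}\bigr).
$$
Lemma~\ref{LmTn} and (\ref{depth}) complete the proof in this case.

For the flow, write phase points as $\Phi^uX$ with $0\le u<\tau(X)$, so that
$d\nu=\frac{|\pQ|}{\pi|Q|}\,d\mu\,du$. Put $n=\lfloor t/\ell\rfloor+n_0$ with
a large constant $n_0$. By (\ref{times}), $X\in\cT_n$ implies
$\cN_t(\Phi^uX)=0$, which in turn implies $\cF X\in\cT_{n-2n_0}$. By
(\ref{diff}) we may therefore integrate over $X\in\cT_n$, with an error
$\cO(t^{-a-1})$.

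Let $X\in\cT_n^i$. By (\ref{times}), for $u$ outside a set of length
$\cO((1+d)^{-a})$, the points $\Phi^uX$ and $\Phi^{u+t}X$ lie on links with
the same numbers as $\Phi^uP_i$ and $\Phi^{u+t}P_i$. They are then within
$C(1+d)^{-p}$ of those points. Since $a>p$, we obtain
$$
   \int_0^{\tau(X)}\!f(\Phi^{u+t}X)\,g(\Phi^uX)\,du
   =\int_0^\ell\!f(\Phi^{u+t}P_i)\,g(\Phi^uP_i)\,du
   +\cO\bigl((1+d)^{-p\eta}\bigr).
$$
We integrate this over $\cT_n^i$, using Lemma~\ref{LmTn} and (\ref{depth}),
and sum over $i$. This proves Proposition~\ref{PrTrap}. \qed\medskip

\noindent{\em Remark}. We can now justify the remark in Section~\ref{secSR}.
Suppose that $p\eta<1$. Choose $f,g$ with zero means such that $f=1$ and
$g=|x|^\eta$ in the window. The set $\cF^n\cT_{3n}\subset\cT_n$ has measure at
least $cn^{-2p-1}$, and $|\varphi|\le Cn^{-p-1}$ on it. Hence
$|x|\ge cn^{-p}$ on at least half of it, and (\ref{local}) gives
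$\cC_n\ge cn^{-a-p\eta}$ for large $n$, although the leading term vanishes.

Next take a smooth $f$ supported near $P_1,P_2$ with
$\tilde f(P_1)=\tilde f(P_2)\ne0$. For the pair $(f-f\circ\cF^2,f)$ the
leading term vanishes. Its correlations are $\cC_n(f,f)-\cC_{n+2}(f,f)$, and
these cannot be $o(n^{-a-1})$, because $n^a\cC_n(f,f)$ has a nonzero limit.

\section{Proof of Proposition~\ref{PrFew}}
\label{secFew}

Put $N_i=N\circ F^i$. For $j,n,n'\ge1$ let $A=\{N_0\ge n,\ N_j\ge n'\}$. For
$l\ge0$ we write $F^{l+j+1}=F\circ F^{j-1}\circ F\circ F^l$ and apply (F2) to
each factor, using its second bound for the two single factors $F$. Unstable
manifolds have bounded length, so $W^u_\alpha\cap F^{-l}A$ has length at most
$C(nn')^{-a-1}$. By (a) and (c),
$$
   \mu(A)\le C\sum_{l\ge0}\min\{\theta^l,(nn')^{-a-1}\}\le C(nn')^{-q}.
$$
Summing over $n'$ or over $n$, and using the invariance of $\mu|_M$ under $F$,
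we get
\beq \label{pair}
   \int_{\{N_i\ge u\}}N_{i'}\,d\mu\le Cu^{-q}
   \qquad\text{for all }i\ne i'\text{ and }u>0 .
\eeq

The dynamics $T^t$ is a suspension over $F$ whose roof is at most $CN$. Fix
$X\in M$ and $j\ge1$, and consider the points above $X$ with $\cN_t=j$. They
lie above $F^jX$ at time $t$, so their heights form a set of measure at most
$C\min\{N_0,N_j\}$. This set is empty unless $N_i\ge ct/(j+1)$ for some
$0\le i\le j$. For each $i$ choose $i'\in\{0,j\}$ different from $i$, and use
(\ref{pair}). This gives
$$
   \IP(\cN_t=j)\le C(j+1)^{q+1}t^{-q}.
$$
It remains to sum over $1\le j\le L$. \qed

\section{Proof of Proposition~\ref{PrMany}}
\label{secMany}

We first make the roof function depend only on the future. Then we estimate
the associated transfer operators, and finally we bound the sum of the $I_j$
by Fourier analysis. We write $\la b\ra=1+|b|$, and we fix a past $\alpha^0$
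and a future $\xi^0$.

\medskip\noindent{\bf The roof function.} Let $\varpi=\sin\varphi\,dr$.
Differentiating the length of a link gives $d\tau=\cF^*\varpi-\varpi$. So in
the situation of (d), the times of the $j$th collisions of $\pi\omega'$ and
$\pi\omega$ differ by
\beq \label{variation}
   \int_{\cF^j\gamma(\omega,\omega')}\varpi-\int_{\gamma(\omega,\omega')}\varpi
   =\cO(\theta^k),\qquad0\le j\le\hat N(\omega).
\eeq

\begin{lemma} \label{LmHolder}
If $\omega\sim_k\omega'$, then $|h(\omega)-h(\omega')|\le C\theta^k$, and for
all $\delta$
\beq \label{holder}
   \int|f(\omega,u)-f(\omega',u+\delta)|\,du
   \le C\hat N(\omega)\bigl(\theta^k+|\delta|^\eta\bigr).
\eeq
The same holds for $g$.
\end{lemma}

\proof Inserting the sequence with the past of $\omega$ and the future of
$\omega'$, we reduce to the situation of (d). The bound on $h$ is trivial for
the map and follows from (\ref{variation}) for the flow. In (\ref{holder}) we
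may assume that $|\delta|<1$ and that $k$ is large.

For the map this means $\delta=0$. By (d), applied also to the shifts of
$\omega$ and $\omega'$, the arcs $\cF^j\gamma(\omega,\omega')$ avoid the
singularities of $\cF^{\pm k_0}$. So each of the $\hat N$ terms is
$\cO(\theta^{\eta k})$.

For the flow, (\ref{variation}) shows that for $u$ outside a set of length
$C\hat N(\theta^k+|\delta|)$ the two particles are on links with the same
number. They are then within $C(\theta^k+|\delta|)$ of each other in
$Q\times S^1$. In both cases we finish by renaming $\theta^\eta$ as $\theta$.
\qed\medskip

We now use Sinai's reduction \cite{Si72}. For $\omega=(\alpha,\xi)$ put
$$
   \chi(\omega)=\sum_{j\ge0}\bigl[h(S^j(\alpha^0,\xi))-h(S^j\omega)\bigr],
   \qquad h^+=h+\chi-\chi\circ S .
$$
For the map, $\chi=0$. The $j$th term is $\cO(\theta^j)$, so $\chi$ is
bounded. Splitting the series at $j=k/2$ shows that
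$|\chi(\omega)-\chi(\omega')|\le C\theta^{k/2}$ if $\omega\sim_k\omega'$. For
the flow, if $\omega,\omega'$ have a common future, then (\ref{variation})
telescopes to
\beq \label{chi}
   \chi(\omega')-\chi(\omega)=\int_{\gamma(\omega,\omega')}\varpi .
\eeq
By (\ref{variation}) and (\ref{chi}), $h^+$ depends only on $\xi$. After
enlarging $\theta$, we have $|h^+(\xi)-h^+(\xi')|\le C\theta^{s(\xi,\xi')}$
when $\xi_0=\xi_0'$.

Let $m^+$ be the distribution of the future, and let $m^-$ be the conditional
distribution of the past given $\xi^0$, as defined by products of $J$. By (b),
the conditional distribution given $\xi$ is $\varrho(\alpha,\xi)\,dm^-$, where
$C^{-1}\le\varrho\le C$. Put
$$
   U(\alpha,\xi)=\sum_{j<0}
   \bigl[h^+(S^j(\alpha,\xi))-h^+(S^j(\alpha,\xi^0))\bigr].
$$
The next lemma rests on the classical identification of the temporal distance
with an area; see \cite[Chapter~6]{CM}.

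\begin{lemma} \label{LmAC}
In the case of the flow, for $m^-\times m^-$ almost every $(\alpha,\alpha')$
the function $\Delta(\xi)=U(\alpha,\xi)-U(\alpha',\xi)$ carries $m^+$ to an
absolutely continuous measure on $\IR$.
\end{lemma}

\proof Telescoping (\ref{variation}) over the past gives
$$
   U(\alpha,\xi')-U(\alpha,\xi)=
   \int_{\gamma((\alpha,\xi),(\alpha,\xi'))}\varpi
   -\chi(\alpha,\xi')+\chi(\alpha,\xi).
$$
Together with (\ref{chi}), this shows that $\Delta(\xi')-\Delta(\xi)$ is the
integral of $\varpi$ around the quadrilateral bounded by $W^u_\alpha$,
$W^s_{\xi'}$, $W^u_{\alpha'}$ and $W^s_\xi$. By Green's formula, its absolute
value is $2|\pQ|$ times the $\mu$-measure of the quadrilateral.

By (c), the curves $W^u$ and $W^s$ form a grid, and each family is linearly
ordered. Let $[\alpha,\alpha']$ be the set of pasts whose curves lie between
$W^u_\alpha$ and $W^u_{\alpha'}$, these two included. Define $[\xi,\xi']$ in
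the same way. The closed quadrilateral contains
$\pi([\alpha,\alpha']\times[\xi,\xi'])$, and $\pi_*m\le C\mu$ by (a). Hence
$$
   |\Delta(\xi')-\Delta(\xi)|\ge c\;m^-[\alpha,\alpha']\;m^+[\xi,\xi'].
$$
We have $m^-[\alpha,\alpha']>0$ almost surely, as for the closed interval
between two independent samples from any distribution on a line. Fix such a
pair and an interval $I\subset\IR$. The set $\Delta^{-1}(I)$ is covered by an
increasing sequence of sets $[\xi,\xi']$ with $\xi,\xi'\in\Delta^{-1}(I)$.
Therefore $m^+(\Delta^{-1}I)\le|I|/(c\,m^-[\alpha,\alpha'])$. \qed\medskip

Replace $h$ by $h^+$, and $f(\omega,u)$, $g(\omega,u)$ by
$f(\omega,u-\chi(\omega))$, $g(\omega,u-\chi(\omega))$. A translation of the
variable $u$ shows that the integrals (\ref{Ij}) do not change. We keep the
names $h,f,g$. We still have $h\in L^q$, $\int h\,dm=\bar h$ and
(\ref{holder}), with a larger $\theta$, which we now fix. By (F3) and the
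boundedness of $\chi$,
\beq \label{support}
   h_j\ge cj-C,\qquad f=g=0\ \text{ unless }-C\le u\le h(\omega)+C .
\eeq

\medskip\noindent{\bf Transfer operators.} Let $\cB$ be the space of functions
$v$ of $\xi$ for which
$|v|_\theta=\sup|v(\xi)-v(\xi')|/\theta^{s(\xi,\xi')}$ is finite. Following
\cite{D}, we use the norms $\|v\|_b=\sup|v|+|v|_\theta/\la b\ra$. For
$b\in\IR$ put
$$
   R_bv(\xi)=\sum_{S\xi'=\xi}J(\xi')\,e^{-ibh(\xi')}v(\xi'),\qquad
   \la v,w\ra=\int vw\,dm^+ .
$$
Then $\la R_b^nv,w\ra=\int e^{-ibh_n}v\,(w\circ S^n)\,dm^+$. By (b), $R_0^nv$
converges to $\la v,1\ra$ exponentially fast in $\cB$, see \cite{AD}.

Let $\bc$ be a word of length $n$, $[\bc]$ its cylinder, and
$J_n=\prod_{j<n}J\circ S^j$. Summing geometric series gives
\beq \label{dist}
   \|J_n(\bc\,\cdot)\|_0\le Cm[\bc],\qquad|h_n(\bc\,\cdot)|_\theta\le C .
\eeq
Also, $|v|$ exceeds its mean over $[\bc]$ by at most $\theta^n|v|_\theta$ on
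that cylinder. Summing over $\bc$ we obtain, uniformly in $b$ and $n$,
\beq \label{LY}
   \|R_b^nv\|_b\le C\|v\|_b,\qquad
   \|R_b^nv\|_b\le C\bigl(\|v\|_{L^1}+\theta^n|v|_\theta\bigr).
\eeq

Put $\cZ=\{0\}$ for the flow and $\cZ=\{b\colon e^{ibh}\equiv1\}$ for the map.
In both cases $\cZ$ is a discrete subgroup of $\IR$.

\begin{lemma} \label{LmRes}
The operator $\Id-R_b$ is invertible on $\cB$ for $b\notin\cZ$. In the case of
the flow, $\|(\Id-R_b)^{-1}\|_b\le C\ln|b|$ for all large $|b|$.
\end{lemma}

\proof We begin with the second claim. We have
$$
   R_b^nv(\xi)=\int(e^{-ibh_n}v)\bigl(S^{-n}(\alpha,\xi)\bigr)\,
   \varrho(\alpha,\xi)\,dm^-(\alpha).
$$
Put $v^0(\alpha)=(e^{-ibh_n}v)(S^{-n}(\alpha,\xi^0))$. Changing $\xi^0$ to
$\xi$ here changes $h_n$ by $U(\alpha,\xi)+\cO(\theta^n)$, and changes $v$ by
at most $\theta^n|v|_\theta$. Hence
$$
   R_b^nv(\xi)=\int e^{-ibU(\alpha,\xi)}\varrho(\alpha,\xi)\,v^0(\alpha)\,dm^-
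   +\cO\bigl(\theta^n\la b\ra\|v\|_b\bigr).
$$
Expanding the square, we see that the $L^2(m^+)$ norm of the integral is at
most $E(b)\sup|v|$, where
$$
   E(b)^2=\iint\biggl|\int e^{-ib(U(\alpha,\xi)-U(\alpha',\xi))}
   \varrho(\alpha,\xi)\varrho(\alpha',\xi)\,dm^+\biggr|\,
   dm^-(\alpha)\,dm^-(\alpha').
$$
By Lemma~\ref{LmAC} and the Riemann--Lebesgue lemma, the inner integral tends
to zero as $|b|\to\infty$, for almost every $(\alpha,\alpha')$. So $E(b)\to0$
by bounded convergence. Now (\ref{LY}) gives
$$
   \|R_b^{2n}\|_b\le C\bigl(E(b)+\theta^n\la b\ra\bigr).
$$
This is at most $1/2$ when $|b|$ is large and
$n=\lceil2\ln|b|/|\ln\theta|\rceil$. With the first bound in (\ref{LY}) we get
$\sum_j\|R_b^j\|_b\le C\ln|b|$, which proves the second claim.

The unit ball of $\cB$ is precompact in $L^1$. By (\ref{LY}) and Hennion's
theorem \cite{H}, the essential spectral radius of $R_b$ is at most $\theta$.
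So if $\Id-R_b$ is not invertible, then $R_bv=v$ for some $v\ne0$. In that
case $|v|\le R_0|v|$, and both sides have the same integral, so $|v|$ is
constant. Equality in the triangle inequality gives $e^{-ibh}v=v\circ S$
everywhere. For the map, $h$ depends only on the first symbol, and evaluation
at constant sequences shows that $b\in\cZ$. For the flow we get
$R_{nb}v^n=v^n$ for all $n\ge1$, and the second claim forces $b=0$.
\qed\medskip

We will also need the identities
\beq \label{zero}
   \iint e^{ibu}g\,du\,dm=\iint e^{-ibu}f\,du\,dm=0\qquad(b\in\cZ).
\eeq
For $b=0$ they say that the means vanish. Let $0\ne b\in\cZ$, so that we are
dealing with the map. The function $e^{ibu}$ on $\Omega$ is multiplied by
$e^{ib}$ at each step of the suspension. Let $e_0$ be its conditional
expectation with respect to the projection $\Omega\to\cM$. Then the first
integral has modulus $\bar h\,|\int(g\circ\cF^n)\,e_0\,d\mu|$ for every $n$,
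and this tends to zero because $\cF$ is mixing. The second integral is treated
in the same way.

\medskip\noindent{\bf A Fourier integral for the sum.} Let $f_k(\cdot,u)$ and
$g_k(\cdot,u)$ be the conditional expectations of $f(\cdot,u)$ and
$g(\cdot,u)$ given $\omega_{-k},\dots,\omega_k$. They are uniformly bounded
and satisfy (\ref{support}) and (\ref{zero}). By (\ref{holder}), in
$L^1(dm\,du)$ we have
$$
   \|f-f_k\|+\|g-g_k\|\le C\theta^k,\qquad
   \|f_k(\cdot,\cdot+\delta)-f_k\|\le C|\delta|^\eta .
$$
Define $I_j^k$ by (\ref{Ij}) with $f_k,g_k$ in place of $f,g$, and put
$Y=\sum_{j>2k}I_j^k$. From now on $t$ and $k$ are held fixed.

An integral of the form (\ref{Ij}) is bounded by the supremum of either factor
times the $L^1$ norm of the other. By (\ref{support}), at time $t'$ it
vanishes unless $j\le C\la t'\ra$. Therefore
$\sum_j|I_j^k(t')|\le C\la t'\ra$, and
\beq \label{approx}
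   \Bigl|\sum_{j>2k}I_j(t)-Y(t)\Bigr|\le Ct\theta^k,\quad
   |Y(t+\delta)-Y(t)|\le C(t+|\delta|)|\delta|^\eta .
\eeq
We choose $k_1$ so that $t\theta^k\le t^{-q}$. It remains to bound $Y(t)$.

The functions $f'=f_k\circ S^k$ and $g'=g_k\circ S^k$ depend only on $u$ and
the first $2k+1$ symbols of $\xi$. For $j>2k$ we have
$$
   h_j\circ S^k=h_{k+1}\circ S^k+h_{j-2k-1}\circ S^{2k+1}+h_k\circ S^j .
$$
Replacing $\omega$ by $S^k\omega$ in (\ref{Ij}), we find
\beq \label{FT}
   \int e^{-ibt'}I_j^k(t')\,dt'=\la R_b^{\,j-2k-1}v_b,w_b\ra ,
\eeq
where
\begin{align*}
   v_b(\xi)&=\sum_{\bc}J_{2k+1}(\bc\xi)
   \int e^{-ib(H_\bc(\xi)-u)}g'(\bc,u)\,du,\\
   w_b(\xi)&=\int e^{-ib(h_k(\xi)+u)}f'(\xi,u)\,du .
\end{align*}
Here $\bc$ runs over the words of length $2k+1$, and
$H_\bc(\xi)=h_{k+1}(S^k(\bc\xi))$. By (\ref{zero}),
\beq \label{zero2}
   \la v_b,1\ra=\la1,w_b\ra=0\qquad(b\in\cZ).
\eeq

Fix $\psi_0\in C_c^\infty(-1,1)$ with $\sum_{l\in\IZ}\psi_0(b-l)=1$, so that
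$\psi_0(0)=1$. Put $\psi(b)=\psi_0(b/b_1)$, where $b_1=2\pi$ for the map and
$b_1=t^{(q+1)/\eta}$ for the flow. Multiply (\ref{FT}) by
$e^{ibt}\psi(b)/2\pi$, integrate over $b\in\IR$, and sum over $j$. For the map
the result is exactly $Y(t)$. For the flow it is the convolution of $Y$ with a
Schwartz kernel of integral one at scale $1/b_1$, which is $Y(t)+\cO(t^{-q})$
by (\ref{approx}). The series in $j$ converges absolutely, so it equals its
Abel sum:
\beq \label{Abel}
   Y(t)=\lim_{z\uparrow1}\frac1{2\pi}\int e^{ibt}\psi(b)\,
   \bigl\la(\Id-zR_b)^{-1}v_b,w_b\bigr\ra\,db+\cO(t^{-q}).
\eeq

\medskip\noindent{\bf Estimates in the frequency variable.} Let $l$ range over
$\IZ$ for the flow, and over the integers $|l|\le7$ for the map. Denote by
$\|\cdot\|_{q,l}$ the H\"older norm of order $q$ on $[l-1,l+1]$ of a function
of $b$. Its values are measured in $\|\cdot\|_l$ for $v$, in the corresponding
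operator norm for operators, and in $L^1(m^+)$ for $w$.

By (\ref{dist}), the $j$th derivative in $b$ of the term of $R_b$ that belongs
to a single letter $\bc$ has norm at most $C_jm[\bc]\la h(\bc\xi^0)\ra^j$. We
interpolate between two consecutive values of $j$ and sum over the letters.
Since $h\in L^q$, this gives
\beq \label{Rq}
   \sup_l\|R\|_{q,l}<\infty .
\eeq

For a bounded function $\Xi$ with compact support, put
$$
   \check\Xi(u)=\int e^{ibu}\,\Xi(b)\,db,\qquad
   |\Xi|_{(q)}=\sup_{u\in\IR}\la u\ra^q|\check\Xi(u)| .
$$
If $\Xi$ is supported in $[l-1,l+1]$, then $|\Xi|_{(q)}$ is at most a constant
times its $C^q(\IR)$ norm. The same holds with $q-1$ in place of $q$.

\begin{lemma} \label{LmReg}
Let $K_b$ be an operator function with compact support, contained in $(-7,7)$
in the case of the map, and let $\sup_l\|K\|_{q,l}\le1$. Then
$$
   \bigl|\la K_bv_b,w_b\ra\bigr|_{(q)}\le Ck^{2q}.
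$$
If the support lies in $(-7,7)$, then also
$|\la K_bv_b,1\ra|_{(q)}+|\la K_b1,w_b\ra|_{(q)}\le Ck^q$.
\end{lemma}

\proof If $\phi$ is a bounded function on $[0,1)$, then its transform
$\hat\phi(b)=\int e^{-ibu}\phi(u)\,du$ satisfies
\beq \label{planch}
   \sum_l\|\hat\phi\|_{q,l}^2\le C\sup|\phi|^2 .
\eeq
For the flow this follows from Plancherel's theorem, applied to the
derivatives of $\hat\phi$, and Sobolev's inequality. For the map the sum is
finite and the bound is obvious.

Split the integral in $v_b$ according to the integer part $n$ of
$H_\bc(\xi^0)-u$. This gives $v_b=\sum_ne^{-ibn}v_b^{(n)}$, with
$$
   v_b^{(n)}(\xi)=\sum_\bc J_{2k+1}(\bc\xi)\,
   e^{-ib(H_\bc(\xi)-H_\bc(\xi^0))}\,\hat\phi_{\bc,n}(b),
$$
where the functions $\phi_{\bc,n}$ on $[0,1)$ are uniformly bounded. By
(\ref{support}), $\phi_{\bc,n}=0$ unless $|n|\le H_\bc(\xi^0)+C$. By
(\ref{dist}), the factor in front of $\hat\phi_{\bc,n}$ has
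$\|\cdot\|_{q,l}$ norm at most $Cm[\bc]$, uniformly in $l$. Now
(\ref{planch}) and the inequalities of Minkowski and Markov give
\beq \label{pieces}
   \Bigl(\sum_l\|v^{(n)}\|_{q,l}^2\Bigr)^{1/2}
   \le C\,m(h_{k+1}\ge|n|-C)\le Ck^q\la n\ra^{-q}.
\eeq
Similarly, splitting according to the integer part of $h_k(\xi)+u$ gives
$w_b=\sum_ne^{-ibn}w_b^{(n)}$. For each $\xi$, the function $w_b^{(n)}(\xi)$
has the form $\hat\phi(b)$, and it vanishes unless $|n|\le h_{k+1}(\xi)+C$. So
(\ref{pieces}) holds for $w^{(n)}$ as well.

Insert the partition of unity $\psi_0(b-l)$. At time $u$, the transform of
$\la K_bv_b,w_b\ra$ is then at most
$$
   C\sum_{n,n'}\la u-n-n'\ra^{-q}\sum_l\|v^{(n)}\|_{q,l}\,\|w^{(n')}\|_{q,l}.
$$
By the Cauchy--Schwarz inequality, the inner sum is at most
$Ck^{2q}\la n\ra^{-q}\la n'\ra^{-q}$. Since $q>1$, the whole sum is at most
$Ck^{2q}\la u\ra^{-q}$. The other two bounds are proved in the same way, with
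finitely many $l$ and a single index $n$. \qed\medskip

The last lemma deals with the poles of the resolvent.

\begin{lemma} \label{LmPole}
Let $A_1,A_2$ be continuous functions with compact support, finite
$|A_i|_{(q)}$ and $A_1(0)=A_2(0)=0$. Let $L$ be $C^q$ on a compact interval
around $0$, with a simple zero at $0$ and no other zeros. If $\zeta\in C^q$ is
supported inside this interval, then
$$
   |\zeta A_1A_2/L|_{(q)}\le C_L\|\zeta\|_{C^q}\,|A_1|_{(q)}\,|A_2|_{(q)} .
$$
\end{lemma}

\proof Put $\|\Xi\|_*=|\Xi|_{(q-1)}+|b\,\Xi|_{(q)}$. This norm controls
$\la u\ra^{q-1}\check\Xi$ and $\la u\ra^q\check\Xi'$. We claim that
$\|\Xi_1\Xi_2\|_*\le C\|\Xi_1\|_*\|\Xi_2\|_*$. The required bound on
$\check\Xi_1*\check\Xi_2$ holds because $q-1>1$. Its derivative at $u>0$
equals, after an integration by parts,
$$
   \int_{-\infty}^{u/2}\check\Xi_1'(u-u')\check\Xi_2(u')\,du'
   +\int_{u/2}^\infty\check\Xi_1(u-u')\check\Xi_2'(u')\,du'
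   +\check\Xi_1(\tfrac u2)\check\Xi_2(\tfrac u2).
$$
Each term is at most $C\|\Xi_1\|_*\|\Xi_2\|_*\la u\ra^{-q}$, because $q>2$.
The case $u<0$ is symmetric, so the claim follows.

Since $q>2$, the functions $A_i$ are $C^1$, and so $A_i/b$ is bounded. Its
transform vanishes at $\pm\infty$ and has derivative $i\check A_i$. Hence
$\|A_i/b\|_*\le C|A_i|_{(q)}$.

The function $L_1=L/b$ is $C^{q-1}$ and has no zeros. Moreover
$(b/L_1)'=2/L_1-L'/L_1^2$ is $C^{q-1}$, so $b/L_1$ is $C^q$. Hence
$\|\zeta/L_1\|_*\le C_L\|\zeta\|_{C^q}$. It remains to write
$\zeta A_1A_2/L=b\cdot(A_1/b)(A_2/b)(\zeta/L_1)$. \qed\medskip

We now estimate (\ref{Abel}). The support of $\psi$ contains a finite set of
points $b_*\in\cZ$, and this set does not depend on $t$. At each of them
$R_{b_*+b}=R_b$. By (\ref{Rq}) and the spectral gap of $R_0$, for $b$ near
$b_*$ the operator $R_b$ has a simple eigenvalue $\lambda_b$ near $1$, with a
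rank one projection $\Pi_b$. The rest of its spectrum lies in a disc of radius
less than one. Both $\lambda_b$ and $\Pi_b$ are $C^q$ in $b$, and
$$
   |\lambda_b|\le1,\qquad\lambda_{b_*}=1,\qquad
   \lambda'_{b_*}=-i\bar h\ne0,\qquad\Pi_{b_*}v=\la v,1\ra .
$$
Let $\zeta_*$ and $\zeta_{**}$ be smooth cutoffs supported close to $b_*$,
with $\zeta_*=1$ near $b_*$ and $\zeta_{**}=1$ on the support of $\zeta_*$.
Put
$$
   A_1=\zeta_{**}\la\Pi_bv_b,1\ra,\qquad
   A_2=\zeta_{**}\la\Pi_b1,w_b\ra,\qquad
   L=(1-\lambda_b)\la\Pi_b1,1\ra .
$$
By Lemma~\ref{LmReg}, $|A_i|_{(q)}\le Ck^q$. In particular the $A_i$ are
$C^1$, and by (\ref{zero2}) they vanish at $b_*$. Since $\Pi_b$ has rank one,
$$
   \zeta_*\,\frac{\la\Pi_bv_b,w_b\ra}{1-\lambda_b}=\frac{\zeta_*A_1A_2}{L},
$$
and this function is bounded.

Near $b_*$, the difference $(\Id-zR_b)^{-1}-\Pi_b/(1-z\lambda_b)$ is bounded
uniformly in $z\in[0,1)$, and $|1-z\lambda_b|\ge\frac12|1-\lambda_b|$. Away
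from $\cZ$ we have Lemma~\ref{LmRes}. So dominated convergence allows us to
put $z=1$ in (\ref{Abel}). Apart from the factor $e^{ibt}$, the integrand
becomes
\beq \label{split}
   \la K_bv_b,w_b\ra+\sum_{b_*}\frac{\psi\zeta_*A_1A_2}{L},\quad
   K_b=\psi\Bigl[(\Id-R_b)^{-1}
   -\sum_{b_*}\frac{\zeta_*\Pi_b}{1-\lambda_b}\Bigr].
\eeq

The function $K_b$ extends as a $C^q$ function across the points $b_*$.
Differentiating a resolvent $\lfloor q\rfloor$ times and taking one difference
produces at most $q+2$ resolvent factors. Since $\ln b_1\le C\ln t$,
Lemma~\ref{LmRes} and (\ref{Rq}) give $\sup_l\|K\|_{q,l}\le C(\ln t)^{q+2}$.
We apply Lemma~\ref{LmReg} to the first term in (\ref{split}). To the other
terms we apply Lemma~\ref{LmPole}, after translating $b_*$ to $0$, which does
not affect $|\cdot|_{(q)}$. The result is
$$
   |Y(t)|\le Ck^{2q}(\ln t)^{q+2}\,t^{-q}.
$$
Together with (\ref{approx}), this proves Proposition~\ref{PrMany}. \qed

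\end{document}
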